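\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}

\title[Quantum Energy Inequalities along Null Geodesics]{Quantum Energy Inequalities along \\ Null Geodesics and on Killing Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantum energy inequality for the minimally coupled scalar field along any null geodesic of any globally hyperbolic space-time of dimension at least three. The lower bound is a sublinear power of a Sobolev energy of the state, measured near any one point of the geodesic. The required Sobolev order and the power are both optimal. It follows that the field-theoretic form of the smeared null energy condition holds in curved space-time, for each fixed weight and all sufficiently large cutoffs. On the generators of a bifurcate Killing horizon, the bound becomes independent of the state at late times.
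\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In general relativity, light rays focus because the null energy of matter is non-negative. This mechanism underlies Penrose's singularity theorem and Hawking's area theorem. For a quantized field, the null energy at a point can be made as negative as one likes. What survives quantization are lower bounds for weighted averages, called {\em quantum energy inequalities}. For averages along timelike curves, such bounds hold in every globally hyperbolic space-time and do not depend on the state~\cite{fewster, FR}. The focusing of a light ray, however, is governed by the energy on the ray itself. One would therefore like to bound
\begin{equation} \label{avg}
\int \rho(u)^2\, T_\omega(u)\, du \qquad \text{with} \qquad
T_\omega(u) := \la T_{jk} \ra_\omega\, \dot\gamma^j(u)\, \dot\gamma^k(u)\:,
\end{equation}
where $\gamma$ is an affinely parametrized null geodesic, $\rho$ is a real test function and $\omega$ is a Hadamard state.

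The problem treated here is to find out which lower bounds for~\eqref{avg} exist in space-time dimension $d \geq 3$. In two-dimensional Minkowski space there is a state-independent bound~\cite{ford+roman}. Fewster and Roman~\cite{FR} showed that in four dimensions there is none, because of modes of very high frequency which travel almost parallel to $\gamma$. Freivogel and Krommydas~\cite{FK} then conjectured that a bound is restored by an ultraviolet cutoff. The field-theoretic form of their {\em smeared null energy condition} (SNEC) reads
\begin{equation} \label{snec}
\int \rho^2\, T_\omega\, du \;\geq\; -B\, \Lambda^{d-2} \int (\rho')^2\, du \:,
\end{equation}
where $\Lambda$ is the cutoff and $B$ is a constant. In the gravitational form, $\Lambda^{d-2}$ is replaced by the inverse of Newton's constant.

Let us recall what is known. Fliss and Freivogel~\cite{FF} derived~\eqref{snec} in Minkowski space, using light-sheet quantization with a transverse cutoff. In curved space-time, the SNEC has served as a hypothesis for singularity theorems~\cite{FKK}; for recent accounts see~\cite{fliss, fliss+rolph}. Other approaches leave the geodesic and average over a timelike curve~\cite{FR} or over two null directions~\cite{FFK}. Timelike bounds were used in~\cite{FOP} for flat tubes, and in~\cite{KO} to first order in the curvature, to exclude uniform violations of the averaged null energy condition on families of geodesics. If no state-independent bound exists, one can look for a bound which depends on the state more weakly than the averaged quantity does. This was achieved for the non-minimally coupled field along timelike curves in~\cite{FO}. We know of no such result for a single null geodesic in curved space-time with $d \geq 3$.

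Our method parallels an idea in the work of Finster and Reintjes~\cite{FRe} on the Dirac field in a plane electromagnetic wave. They replace frequency splitting by a splitting according to the {\em sign of the null momentum}. In their microlocal analysis, the two splittings agree except on the one ray of momenta collinear to the distinguished null direction. This ray is then treated separately, by integrating by parts with the help of the dispersion relation~\cite[Section~8]{FRe}. We observe that the same ray is the only obstruction to a quantum energy inequality along $\gamma$. Away from it, Fewster's argument for timelike curves~\cite{fewster} applies. Near it, the dispersion relation limits the number of modes which contribute. Moreover, these modes travel along $\gamma$, so that their occupation can be measured at any point of the geodesic.

After collecting the tools we need (Section~\ref{secprelim}), we carry out the splitting in null coordinates (Section~\ref{secsplit}) and reduce the lower bound to an estimate for the exceptional modes (Section~\ref{secbound}). In Section~\ref{secmain} we prove that
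\begin{equation} \label{intro}
\int \rho^2\, T_\omega\, du \;\geq\; -C\, \big( 1 + |\E_s(\omega)| \big)^{\frac{d-2}{4s-2}} \qquad \text{if } s > \frac{d-1}{2}
\end{equation}
(Theorem~\ref{thmmain}). Here $\E_s(\omega)$ is the expectation value of the normal ordered square of the $H^s$-norm of the field, localized near one point of $\gamma$. No curvature condition or achronality is assumed. In four dimensions, the null energy is thus bounded below in terms of the cube root of a local second-order energy. The inequality~\eqref{snec} follows for each fixed weight, each $B>0$ and all large $\Lambda$ (Corollary~\ref{corsnec}).

In Section~\ref{sechorizon} we turn to bifurcate Killing horizons, for example that of a subextremal Kerr black hole. There the dependence on the state disappears at late times (Theorem~\ref{thmhorizon}). Consequently, the time-averaged flux of negative energy along a horizon generator is eventually bounded by one and the same constant for all Hadamard states (Corollary~\ref{corflux}). The example in Section~\ref{secex} shows that neither the condition on $s$ nor the exponent in~\eqref{intro} can be improved. Section~\ref{secoutlook} lists what remains open.

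\section{Preliminaries} \label{secprelim}
Let $(\M,g)$ be a smooth globally hyperbolic space-time of dimension $d \geq 3$ and signature $(+ - \cdots -)$, and let $P = \Box + m^2$ with $m \geq 0$. We denote by $\N^+$ and $\N^-$ the sets of null covectors which are positive, respectively negative, on future-directed timelike vectors. In a chart we set $\hat F(\zeta) = \int F(y)\, e^{-i\zeta y}\, dy$ and $\la \zeta \ra = (1+|\zeta|^2)^{1/2}$.

Let $E^\ret$ and $E^\adv$ be the Green's operators of $P$, and $E = E^\adv - E^\ret$. We use two standard facts~\cite[Section~6.5]{DH}. First, these operators are continuous from $H^t_{\mathrm{comp}}$ to $H^{t+1}_{\mathrm{loc}}$ for all real $t$. Second, $\WF(E^\ret f)$ is contained in the union of $\WF(f)$ and the null bicharacteristics which run from $\WF(f)$ to the future, and similarly for $E^\adv$ and the past. For test functions, we write $f \equiv f'$ if $f - f' \in P\, C^\infty_0(\M)$. In this case $Ef = Ef'$.

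Let $\phi$ be the real quantized field. It satisfies $\phi(Pf)=0$, and its commutator is given by $\pm i E$, the sign being irrelevant here. A state $\omega$, which need not be quasi-free, is {\em Hadamard} if the wave front set of $\omega(\phi(y)\, \phi(y'))$ satisfies the condition of~\cite{radzikowski}. We only need that it is contained in $\N^- \times \N^+$. A state gives rise to the positive semi-definite forms
\[ W^+_\omega(f,f') = \omega\big( \phi(f)^*\, \phi(f') \big)\:, \qquad W^-_\omega(f,f') = \omega\big( \phi(f')\, \phi(f)^* \big) \:. \]
The corresponding seminorms $\|f\|_{\omega,\pm}$ depend only on the class of $f$ under $\equiv$, and $\|f\|_{\omega,-} = \|\bar f\|_{\omega,+}$.

We fix a Hadamard state $\omega_0$, which exists by~\cite{FNW}, and mark its seminorms with the index $0$. For any Hadamard state $\omega$,
\begin{equation} \label{wdef}
w := W^+_\omega - W^+_{\omega_0} = W^-_\omega - W^-_{\omega_0}
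\end{equation}
has a smooth, real and symmetric kernel $w(y,y')$. From~\eqref{wdef} and the Schwarz inequality we obtain, for either sign,
\begin{align}
|w(f,f')| &\leq \|f\|_{\omega,\pm}\, \|f'\|_{\omega,\pm} + \|f\|_{0,\pm}\, \|f'\|_{0,\pm} \:, \label{schwarz} \\
\|f\|_{\omega,\mp} &\leq \|f\|_{\omega,\pm} + \|f\|_{0,\mp} \:. \label{flip}
\end{align}

\begin{Lemma} \label{lemmaH}
Let $\omega$ be a Hadamard state.
\begin{itemize}
\item[(i)] Let $\kappa$ be a test function in a chart and $\Gamma \subset \R^d$ a closed cone such that $\supp \kappa \times \Gamma$ does not meet $\N^\mp$. Then $\|\kappa\, e^{i \zeta y}\|_{\omega,\pm}$ decays rapidly for $\zeta \in \Gamma$. If $\hat F$ decays rapidly and is supported in $\Gamma$, then for every $N$,
\[ \|\kappa F\|_{\omega,\pm} \leq C_{\omega,N}\, \|F\|_{H^{-N}} \:. \]
\item[(ii)] For test functions supported in a given compact set, $\|f\|_{\omega,\pm} \leq C_\omega\, \|f\|_{H^{-1/2}}$.
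\end{itemize}
\end{Lemma}
\begin{proof}
The number $\|\kappa e^{i\zeta y}\|^2_{\omega,\pm}$ is the Fourier transform of the localized kernel of $W^\pm_\omega$ at $(\zeta,-\zeta)$. Its decay is therefore a consequence of the wave front set condition. The estimate in~(i) follows from $\|\kappa F\|_{\omega,\pm} \leq \int |\hat F(\zeta)|\, \|\kappa e^{i\zeta y}\|_{\omega,\pm}\, d\zeta$ and the Schwarz inequality.

For~(ii), we may assume that $f = \kappa f$ in a chart in which $\partial_0$ is timelike and future-directed. Write $f = \kappa F_+ + \kappa F_-$, where $\hat F_\pm$ is the restriction of $\hat f$ to $\{\pm \zeta_0 > 0\}$. By~(i), $\|\kappa F_\pm\|_{\omega,\pm} \leq C_\omega \|f\|_{H^{-1/2}}$. The opposite seminorms obey the same bound, because for any test function $h$ in the chart the commutator gives
\[ \big|\, \|h\|_{\omega,+}^2 - \|h\|_{\omega,-}^2 \big| = \Big| \int \bar h\, E h \Big| \leq C\, \|h\|_{H^{-1/2}}^2 \:. \qedhere \]
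\end{proof}

Throughout, $\gamma$ is an inextendible, future-directed, affinely parametrized null geodesic, and $\rho$ is a real test function on its parameter interval. The function $T_\omega$ in~\eqref{avg} is formed with the renormalized stress-energy tensor of the minimally coupled field. We use only that this tensor is smooth, that it is covariant under isometries, and that
\[ T_\omega(u) - T_{\omega_0}(u) = \partial_u \partial_{u'}\, w\big(\gamma(u), \gamma(u')\big) \big|_{u'=u} \]
(see~\cite[Section~4.6]{wald}). For $\alpha \in \R$, let $f_\alpha$ be the distribution
\[ \int_\M f_\alpha\, \psi = \int \rho(u)\, e^{i \alpha u}\, \frac{d}{du} \psi(\gamma(u))\, du \:. \]
Since the kernel of $w$ is smooth and symmetric, $w(f_\alpha, f_\alpha)$ is well-defined and even in $\alpha$. As in~\cite{fewster}, Fourier inversion yields
\begin{equation} \label{halfline}
\int \rho^2\, (T_\omega - T_{\omega_0})\, du = \frac{1}{\pi} \int_0^\infty w(f_\alpha, f_\alpha)\, d\alpha \:.
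\end{equation}
For a timelike curve one would now use $w(f_\alpha,f_\alpha) \geq -\|f_\alpha\|^2_{0,+}$. For a null geodesic this is of no use, because the right side diverges in general.

\section{Splitting by the Sign of the Null Momentum} \label{secsplit}
Near any point of $\gamma$, we solve the eikonal equation for a function $v$ which vanishes at this point and has gradient $\dot\gamma$ there. Then $\gamma$ is an integral curve of $\nabla v$. Straightening this vector field gives coordinates $y=(u,v,x) \in \R \times \R \times \R^{d-2}$ with
\[ \gamma(u) = (u,0,0) \qquad \text{and} \qquad \nabla v = \partial_u \:. \]
We refer to $\zeta_u$ as the {\em null momentum}. In these coordinates,
\begin{equation} \label{disp}
p(y,\zeta) := g^{jk}(y)\, \zeta_j \zeta_k = 2\, \zeta_u \zeta_v + q(y;\zeta_u, \zeta_x) \:,
\end{equation}
where $q$ is a quadratic form. A covector with $\zeta_u=0$ is orthogonal to the null covector $dv$, so it is spacelike unless $\zeta_x=0$. Hence $q \leq -c\, |\zeta_x|^2 + C \zeta_u^2$ on compact sets, with $c>0$. Furthermore, $\pm \zeta_u \geq 0$ on $\N^\pm$, with equality only for multiples of $dv$. This is the exceptional ray. We enclose it in the cones
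\[ \Gamma^\pm_\theta = \big\{ \zeta \::\: |\zeta_u| + |\zeta_x| \leq \pm \theta\, \zeta_v \big\}\:, \qquad \Gamma_\theta = \Gamma^+_\theta \cup \Gamma^-_\theta \:. \]

We fix $s > (d-1)/2$ and open conic neighborhoods $\V^\pm \subset T^*\M \setminus \N^\mp$ of the covectors $\pm g(\dot\gamma, \cdot)$ over $\gamma(\supp \rho)$. They will be specified in Sections~\ref{secmain} and~\ref{sechorizon}. Using a partition of unity in $u$, we write $\rho$, and thus $f_\alpha$, as a finite sum of terms supported in such charts. In each chart we choose a test function $\kappa$ equal to one near the corresponding piece of $\gamma$. Taking $\supp \kappa$ close to this piece and $\theta \leq 1$ small, we arrange that
\begin{equation} \label{choice}
\supp \kappa \times \Gamma^\pm_\theta \subset \V^\pm\:, \qquad
q \leq -c\, |\zeta_x|^2 + |\zeta_u \zeta_v| \quad \text{on } \supp\kappa \times \Gamma_\theta \:.
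\end{equation}
We suppress the sum over the charts in our notation. From now on, $C$ may depend on the data just fixed and on $\omega_0$, but not on $\omega$ or on the parameters $\alpha, \mu, \lambda, L$ below.

In a chart, $f_\alpha = -|\det g|^{-1/2}\, (\rho\, e^{i\alpha u})'\, \delta(v)\, \delta(x)$. Therefore, for every $n$,
\begin{equation} \label{fhat}
|\hat f_\alpha(\zeta)| \leq C_n\, \la \zeta_u \ra\, \la \zeta_u - \alpha \ra^{-n} \:.
\end{equation}
Let $\mu$ run through $1,2,4,\ldots$ and let $L \geq 1$. We obtain $F^\pm_\mu$ and $F^0$ by restricting $\hat f_\alpha$ to the sets
\[ \Gamma^\pm_\theta \cap \{ \mu \leq |\zeta_v| < 2\mu \} \qquad \text{and} \qquad
\{ |\zeta| \leq L \} \setminus \big( \Gamma_\theta \cap \{ |\zeta_v| \geq 1 \} \big) \:, \]
respectively. These sets are bounded, so $f^\pm_\mu := \kappa F^\pm_\mu$ and $f^0 := \kappa F^0$ are test functions. As $L \to \infty$,
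\begin{equation} \label{fdecomp}
f := f^0 + \sum_{\mu \leq L} \big( f^+_\mu + f^-_\mu \big) \;\longrightarrow\; f_\alpha
\end{equation}
in a Sobolev space of negative order. We always take $\alpha \geq 0$ and abbreviate
\[ A_+ = \la \alpha \ra^{d}\:, \qquad A_- = \la \alpha \ra^{-d-2}\:, \qquad n_\mu = \mu^{\frac{d-2}{4}} \:. \]

\begin{Lemma} \label{lemmasplit}
Fix an integer $N \geq s+2d+3$. Then
\begin{gather}
\|f^0\|_{0,+} \leq C A_-\:, \qquad \|f^0\|_{0,-} \leq C A_+ \:, \label{f0} \\
\|F^\pm_\mu\|_{H^{-N}} \leq C \mu^{-s} A_-\:, \qquad \|f^\pm_\mu\|_{0,\pm} \leq C \mu^{-s} A_- \:. \label{fgood}
\end{gather}
\end{Lemma}
\begin{proof}
By~\eqref{fhat} and Peetre's inequality, $|\hat f_\alpha(\zeta)| \leq C \la \zeta \ra^{d+3} A_-$. This implies $\|f_\alpha\|_{H^{-N}} \leq C A_-$ and the first inequality in~\eqref{fgood}. The second follows from Lemma~\ref{lemmaH}(i).

By compactness, there is $c_0>0$ such that $\pm \zeta_u > c_0 |\zeta|$ for all $\zeta \in \N^\pm$ over $\supp \kappa$ which are not in the interior of $\Gamma_\theta$. To estimate $\|f^0\|_{0,\pm}$, we divide the support of $\hat F^0$ into three parts.

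The part inside $\Gamma_\theta$ lies in a fixed ball and contributes at most $C A_-$, by Lemma~\ref{lemmaH}(ii). The part outside $\Gamma_\theta$ with $\pm \zeta_u \geq -c_0 |\zeta|$ lies in a closed cone which does not meet $\N^\mp$. It contributes at most $C A_-$, by Lemma~\ref{lemmaH}(i). On the remaining part we use Lemma~\ref{lemmaH}(ii) and bound the $L^2$-norm. For the upper sign we have $\zeta_u < -c_0|\zeta|$, so $|\zeta_u - \alpha| \geq c_0 |\zeta| + \alpha$, and~\eqref{fhat} gives $C A_-$. For the lower sign we have $|\zeta| < \zeta_u/c_0$, so the squared $L^2$-norm is at most $C \int \la \zeta_u \ra^{d+1} \la \zeta_u - \alpha \ra^{-2n} d\zeta_u \leq C A_+^2$.
\end{proof}

The seminorms $\|f^\pm_\mu\|_{0,\mp}$ grow with $\mu$. The next lemma gives their size. It expresses that the dispersion relation confines the transverse momenta to $|\zeta_x|^2 \lesssim \la \zeta_u \ra\, |\zeta_v|$.

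\begin{Lemma} \label{lemmacount}
There are test functions $\tilde f^\pm_\mu \equiv f^\pm_\mu$, supported in $\supp \kappa$, such that for all real $t$,
\begin{equation} \label{ftilde}
\|\tilde f^\pm_\mu\|_{H^t} \leq C_t\, \mu^{t+\frac12}\, n_\mu\, A_\pm \:.
\end{equation}
In particular,
\begin{equation} \label{fbad}
\|f^\pm_\mu\|_{0,\mp} \leq C\, n_\mu\, A_\pm \:.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\zeta \in \Gamma_\theta$ with $|\zeta_v| \geq 1$, and set $\mathfrak{m}(\zeta) = 1 + |\zeta_u| + |\zeta_x|^2/|\zeta_v|$. We call $\zeta$ elliptic if $\zeta_u \zeta_v \leq 0$ or if $c\,|\zeta_x|^2 \geq 6\, |\zeta_u \zeta_v|$. If $\zeta$ is elliptic and $\mathfrak{m}(\zeta) \geq 2$, then~\eqref{disp} and~\eqref{choice} show that on $\supp \kappa$,
\[ |p(y,\zeta)| \geq C^{-1}\, |\zeta_v|\, \mathfrak{m}(\zeta) \:. \]
The term $2\zeta_u \zeta_v$ in~\eqref{disp} does not depend on $y$. Hence all $y$-derivatives of $p$ are $O(\zeta_u^2 + |\zeta_x|^2)$, and thus $O(|p|)$.

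For a test function $a$ we have $P(a\, e^{i\zeta y}) = (-p\, a + D_\zeta a)\, e^{i \zeta y}$, where $D_\zeta$ is a differential operator whose coefficients are $O(\la \zeta \ra)$ together with all their derivatives. Consequently,
\[ a\, e^{i \zeta y} \equiv D_\zeta(a/p)\, e^{i \zeta y} \:, \]
and the new amplitude is smaller by a factor $\mathfrak{m}^{-1}$. Starting from $a = \kappa$, we iterate this $j$ times, where $j$ is large and fixed. For all other $\zeta$ we keep $a=\kappa$; note that $\mathfrak{m} \leq C \la \zeta_u \ra$ if $\zeta$ is not elliptic. In this way we obtain $\kappa\, e^{i\zeta y} \equiv a(y,\zeta)\, e^{i \zeta y}$, where $a(\cdot,\zeta)$ is supported in $\supp\kappa$ and each of its $y$-derivatives is bounded by a multiple of
\[ \mathfrak{w}(\zeta) = \begin{cases} \mathfrak{m}(\zeta)^{-j} & \text{if } \zeta_u \zeta_v \leq 0 \\
\la \zeta_u \ra^j\, \mathfrak{m}(\zeta)^{-j} & \text{otherwise.} \end{cases} \]

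We set $\tilde f^\pm_\mu(y) = (2\pi)^{-d} \int a(y,\zeta)\, e^{i\zeta y}\, \hat F^\pm_\mu(\zeta)\, d\zeta$. Its Fourier transform is dominated by the convolution of $\mathfrak{w}\, |\hat F^\pm_\mu|$ with a rapidly decaying function. By the inequalities of Peetre and Young,
\[ \|\tilde f^\pm_\mu\|_{H^t} \leq C_t\, \big\| \la \zeta \ra^t\, \mathfrak{w}\, \hat F^\pm_\mu \big\|_{L^2} \:. \]
On the support of $\hat F^\pm_\mu$, both $\la \zeta \ra$ and $|\zeta_v|$ are comparable to $\mu$, and
\[ \int_{\R^{d-2}} \mathfrak{m}^{-2j}\, d\zeta_x \leq C\, n_\mu^2\, \la \zeta_u \ra^{\frac{d-2}{2} - 2j} \:. \]
Integrating over $\zeta_v$ and using~\eqref{fhat}, we find $\|\tilde f^\pm_\mu\|^2_{H^t} \leq C_t\, \mu^{2t+1}\, n_\mu^2\, I_\pm$, where
\[ I_\pm = \int_{\pm \zeta_u > 0} \frac{\la \zeta_u \ra^{\frac{d+2}{2}}}{\la \zeta_u - \alpha \ra^{2n}}\, d\zeta_u
+ \int_{\pm \zeta_u \leq 0} \frac{\la \zeta_u \ra^{\frac{d+2}{2}-2j}}{\la \zeta_u - \alpha \ra^{2n}}\, d\zeta_u \:. \]
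For large $j$ and $n$, the second integral is at most $C A_-^2$. The first is at most $C A_+^2$ for the upper sign. For the lower sign it is at most $C A_-^2$, because then $|\zeta_u - \alpha| = |\zeta_u| + \alpha$. This proves~\eqref{ftilde}. Taking $t=-1/2$ and applying Lemma~\ref{lemmaH}(ii) gives~\eqref{fbad}.
\end{proof}

\section{A Lower Bound for the Averaged Null Energy} \label{secbound}
In Fock space language, $\|f^\pm_\mu\|_{\omega,\pm}$ measures how strongly the exceptional modes of frequency $\mu$ are occupied. We now show that it suffices to control this occupation above some frequency $\lambda$. We allow for errors $e^\pm_\mu$ which need to be small in the reference state only. This matters because nothing will be known about the size of $w$ on their support.

\begin{Prp} \label{prpbound}
Let $\lambda, K \geq 1$ and $\delta_\mu = (\lambda/\mu)^{s-1/2}$. Let $\omega$ be a Hadamard state on an open, causally convex set $\M' \subset \M$ containing $\supp \kappa$. Assume that for all $\alpha \geq 0$ and $\mu > \lambda$ there are $h^\pm_\mu, e^\pm_\mu \in C^\infty_0(\M')$ with $f^\pm_\mu \equiv h^\pm_\mu + e^\pm_\mu$ and
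\begin{equation} \label{hyp}
\|h^\pm_\mu\|_{\omega,\pm} \leq K\, \delta_\mu\, n_\mu\, A_\pm\:, \qquad
\|e^\pm_\mu\|_{0,+} + \|e^\pm_\mu\|_{0,-} \leq K\, \mu^{-s} A_- \:.
\end{equation}
Then
\[ \int \rho^2\, T_\omega\, du \geq -C\, \lambda^{\frac{d-2}{2}} \:, \]
where $C$ depends on $K$, but not on $\lambda$ or $\omega$.
\end{Prp}
\begin{proof}
If $P\psi$ is supported in $\M'$ for a test function $\psi$, then so is $\psi$, by causal convexity. Hence $\omega$ respects the relation $\equiv$. All sums below are cut off at $\mu \leq L$. Since $s - 1/2 > (d-2)/2$, summing geometric series gives for $\mu_0 \geq \lambda$
\begin{equation} \label{sums}
\sum_{\mu > \mu_0} \delta_\mu\, n_\mu \leq C\, \delta_{\mu_0}\, n_{\mu_0}\:, \qquad
\sum_{\mu > \lambda} \delta_\mu\, n_\mu^2 \leq C\, n_\lambda^2 \:.
\end{equation}
From $h^\pm_\mu \equiv f^\pm_\mu - e^\pm_\mu$ together with~\eqref{fgood} and~\eqref{fbad}, we obtain
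\begin{equation} \label{h0}
\|h^\pm_\mu\|_{0,\pm} \leq C \mu^{-s} A_-\:, \qquad \|h^\pm_\mu\|_{0,\mp} \leq C\, n_\mu A_\pm \:.
\end{equation}
Combining this with~\eqref{hyp} and~\eqref{flip}, we have for both $\nu = \omega$ and $\nu = \omega_0$
\begin{equation} \label{hboth}
\|h^\pm_\mu\|_{\nu,\pm} \leq C\, \delta_\mu\, n_\mu A_\pm\:, \qquad \|h^\pm_\mu\|_{\nu,\mp} \leq C\, n_\mu A_\pm \:.
\end{equation}

We write the function $f$ in~\eqref{fdecomp} as $f \equiv r + h$, where
\[ h = \sum_{\mu > \lambda} h^-_\mu\:, \qquad
r = f^0 + \sum_{\mu \leq \lambda} \big( f^+_\mu + f^-_\mu \big) + \sum_{\mu > \lambda} \big( h^+_\mu + e^+_\mu + e^-_\mu \big) \:. \]
Lemmas~\ref{lemmasplit} and~\ref{lemmacount}, together with~\eqref{hyp} and~\eqref{h0}, give $\|r\|_{0,+} \leq C n_\lambda A_-$ and $\|h\|_{0,-} \leq C A_-$. We set $X = \|r\|_{\omega,+}$. Using~\eqref{wdef} with the upper sign for $r$ and with the lower sign for $h$, we get
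\begin{equation} \label{diag}
w(r,r) + w(h,h) \geq X^2 - C\, n_\lambda^2\, A_-^2 \:.
\end{equation}

It remains to estimate the cross term. For $\mu > \lambda$ we set $r_\mu = r - \sum_{\mu' > \mu} h^+_{\mu'}$. The same lemmas and~\eqref{h0} show that $\|r_\mu\|_{0,-} \leq C n_\mu A_+$. By~\eqref{flip}, \eqref{hboth} and~\eqref{sums},
\[ \|r_\mu\|_{\omega,-} \leq \|r_\mu\|_{\omega,+} + C\, n_\mu A_+ \leq X + C\, n_\mu A_+ \:. \]
We apply~\eqref{schwarz} with the lower sign to the pair $(r_\mu, h^-_\mu)$, and with the upper sign to the pair $(r - r_\mu, h^-_\mu)$. In both cases, the factor of higher frequency supplies the small number $\delta_\mu$:
\begin{align*}
|w(r_\mu, h^-_\mu)| &\leq C\, (X + n_\mu A_+)\, \delta_\mu\, n_\mu A_- \:, \\
|w(r - r_\mu, h^-_\mu)| &\leq C \sum_{\mu' > \mu} \delta_{\mu'}\, n_{\mu'} A_+\; n_\mu A_- \leq C\, \delta_\mu\, n_\mu^2\, A_+ A_- \:.
\end{align*}
Summing over $\mu$ yields $|w(r,h)| \leq C\, (X n_\lambda A_- + n_\lambda^2 A_+ A_-)$. The unknown quantity $X$ is absorbed by the term $X^2$ in~\eqref{diag}, leaving
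\[ w(f,f) \geq -C\, n_\lambda^2\, A_+ A_- = -C\, \lambda^{\frac{d-2}{2}}\, \la \alpha \ra^{-2} \:. \]
Since $w$ is smooth, the left side tends to $w(f_\alpha,f_\alpha)$ as $L \to \infty$. The claim now follows from~\eqref{halfline}, the average of $T_{\omega_0}$ being a constant.
\end{proof}

In the next two sections we verify~\eqref{hyp} by moving $f^\pm_\mu$ along the geodesic. The errors will be estimated with the following observation. Let $H^{-N}_\pm$ be the closed subspace of all $F \in H^{-N}(\R^d)$ with $\supp \hat F \subset \Gamma^\pm_\theta$. For such $F$, the wave front set of $\kappa F$ lies in $\V^\pm$. If a linear map from $H^{-N}_\pm$ to distributions is continuous and takes its values in $L^2$ or in the Schwartz space, then it is continuous into that space by the closed graph theorem.

\section{The Quantum Energy Inequality along a Null Geodesic} \label{secmain}
Let $(y^0, \ldots, y^{d-1})$ be any chart in which $\partial_0$ is timelike and future-directed, and let $\sigma$ be a real test function in this chart. We define the {\em local energy of order $s$} by
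\[ \E_s(\omega) = \int_{\R^d} \la \zeta \ra^{2s}\; w\big( \sigma e^{i\zeta y}, \sigma e^{i \zeta y} \big)\, d\zeta \:. \]
Up to a constant, this is the expectation value of $\| \sigma\, |\det g|^{1/2}\, \phi \|_{H^s}^2$, normal ordered with respect to $\omega_0$. For integer $s$, it is the integral over $\supp \sigma$ of a quadratic Wick polynomial with at most $s$ derivatives on each field.

\begin{Thm} \label{thmmain}
Let $\gamma$ be a null geodesic in a globally hyperbolic space-time of dimension $d \geq 3$, and let $\rho$ be a real test function. Assume that $\sigma$ is non-zero at some point of $\gamma$ and that $s > (d-1)/2$. Then there is a constant $C$ such that every Hadamard state $\omega$ satisfies
\[ \int \rho(u)^2\, T_\omega(u)\, du \;\geq\; -C\, \big( 1 + |\E_s(\omega)| \big)^{\frac{d-2}{4s-2}} \:. \]
\end{Thm}

The support of $\sigma$ may be arbitrarily small and far away from $\gamma(\supp \rho)$. The exponent is less than $1/2$. No bound of this kind holds from above: for coherent states, both $T_\omega - T_{\omega_0}$ and $\E_s(\omega)$ are quadratic in the amplitude.

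\begin{proof}
The integrand in $\E_s$ is even in $\zeta$. Therefore
\[ Q := \int_{\zeta_0 > 0} \la \zeta \ra^{2s}\, \|\sigma e^{i \zeta y}\|^2_{\omega,+}\, d\zeta
= \frac{1}{2}\, \E_s(\omega) + \int_{\zeta_0 > 0} \la \zeta \ra^{2s}\, \|\sigma e^{i \zeta y}\|^2_{0,+}\, d\zeta \:, \]
and the last integral is a finite constant by Lemma~\ref{lemmaH}(i). Let $\Pi_\pm$ be the Fourier multiplier given by the characteristic function of $\{\pm \zeta_0 > 0\}$. For every test function $G$ in the chart, the triangle and Schwarz inequalities give
\begin{equation} \label{Qest}
\| \sigma\, \Pi_\pm G \|_{\omega,\pm} \leq C\, Q^{1/2}\, \|G\|_{H^{-s}} \:.
\end{equation}

We choose a smooth time function whose level sets are Cauchy surfaces~\cite{BS}. Next we choose a slab between two level sets so thin that $\sigma$ has no zeros on the part of $\gamma$ inside the slab. Let $\chi$ be a smooth function equal to zero in the past of the slab and equal to one in its future. For a test function $f$, the function $\chi E^\adv f + (1-\chi) E^\ret f$ has compact support. Applying $P$ to it shows that
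\[ f \equiv Z f := -[P,\chi]\, E f \:. \]
On functions supported in $\supp\kappa$, the operator $Z$ is bounded in every $H^t$, and the $Zf$ are supported in a fixed compact set.

Let $\beta$ be a test function supported in $\{\sigma \neq 0\}$ and equal to one near the part of $\gamma$ inside the slab. By the continuous dependence of geodesics on their initial data, we can choose $\V^\pm$ so small that all null bicharacteristics through $\V^\pm$ cross the slab in the interior of $\{\beta = 1\}$. For $F \in H^{-N}_\pm$ we set
\[ G = \frac{\beta}{\sigma}\, Z(\kappa F)\:, \qquad h = \sigma\, \Pi_\pm G\:, \qquad e = (1-\beta)\, Z(\kappa F) + \sigma\, (1-\Pi_\pm)\, G \:, \]
so that $h+e = Z(\kappa F)$. The first summand of $e$ is smooth by the choice of $\V^\pm$. The second is smooth because $\WF(G) \subset \N^\pm \subset \{\pm \zeta_0 > 0\}$. The closed graph theorem thus gives $\|e\|_{L^2} \leq C\, \|F\|_{H^{-N}}$.

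We take $F = F^\pm_\mu$. Then $h$ and $e$ are test functions, and the second inequality in~\eqref{hyp} follows from Lemma~\ref{lemmaH}(ii) and~\eqref{fgood}. Moreover, $Z f^\pm_\mu = Z \tilde f^\pm_\mu$, so that~\eqref{Qest} and~\eqref{ftilde} imply
\[ \|h\|_{\omega,\pm} \leq C\, Q^{1/2}\, \mu^{-s+\frac12}\, n_\mu\, A_\pm \:. \]
Hence the first inequality in~\eqref{hyp} holds with $\lambda^{2s-1} = 1+Q$ and with a constant $K$ independent of $\omega$. Proposition~\ref{prpbound} gives the theorem.
\end{proof}

In order to obtain the SNEC, we must say what a cutoff is in curved space-time. We take the condition suggested by dimensional analysis. A state has {\em cutoff $\Lambda$ to order $k$} if
\begin{equation} \label{cutoff}
\big| \partial_y^I\, \partial_{y'}^J\, w(y,y') \big|_{y'=y} \leq \Lambda^{d-2+|I|+|J|} \qquad \text{for } y \in \supp \sigma,\; |I|,|J| \leq k \:.
\end{equation}
Thus the field and its first $k$ derivatives are at most of order one in units of $\Lambda$, near one point of $\gamma$.

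\begin{Corollary} \label{corsnec}
Let $k > d/2$ be an integer. Every Hadamard state with cutoff $\Lambda \geq 1$ to order $k$ satisfies
\[ \int \rho^2\, T_\omega\, du \geq -C\, \Lambda^{(d-2)\, \frac{2k+d-2}{4k-2}} \:. \]
In particular, for every $\rho$ and every $B>0$ there is $\Lambda_0$ such that~\eqref{snec} holds for all these states whenever $\Lambda \geq \Lambda_0$.
\end{Corollary}
\begin{proof}
By Plancherel's theorem and~\eqref{cutoff}, $|\E_k(\omega)| \leq C \Lambda^{2k+d-2}$. We apply Theorem~\ref{thmmain} with $s=k$. The fraction in the exponent is less than one because $k > d/2$.
\end{proof}

For $d=4$ and $k=3$, the bound is $-C\Lambda^{8/5}$, as compared with the power $\Lambda^2$ in~\eqref{snec}. As $k \to \infty$, the exponent tends to one.

\section{A State-Independent Inequality on Killing Horizons} \label{sechorizon}
We now assume that $\M$ has a smooth one-parameter group $(\Phi_R)_{R>0}$ of isometries, written multiplicatively, which fixes a point $p_0$ and acts on $T_{p_0}\M$ by boosts. Thus there are future-directed null vectors $\ell, \underline{\ell}$ with $g(\ell, \underline{\ell})=1$ such that $d\Phi_R$ maps $\ell$ to $R\, \ell$ and $\underline{\ell}$ to $\underline{\ell}/R$, and is the identity on their orthogonal complement. The geodesic $\gamma(u) = \exp_{p_0}(u \ell)$ is then complete, and $\Phi_R(\gamma(u)) = \gamma(Ru)$. This setting covers the generators of bifurcate Killing horizons~\cite{KW}. Examples are the horizon generators in the Kruskal extensions of the Schwarzschild and subextremal Kerr black holes, and all null geodesics in Minkowski and de Sitter space.

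States of physical interest, like the Unruh state, are regular on the future horizon but not at $p_0$. We therefore allow for two cases:
\begin{itemize}
\item[(a)] $\M' = \M$, and $\rho$ is arbitrary.
\item[(b)] $\M'$ is an open, causally convex, $\Phi$-invariant set containing $\gamma((0,\infty))$, and $\supp \rho \subset (0,\infty)$.
\end{itemize}
For a black hole, the set $\M'$ in~(b) can be taken as the union of the exterior, the future horizon and the interior.

\begin{Thm} \label{thmhorizon}
In both cases there is a constant $C$ with the following property. For every Hadamard state $\omega$ on $\M'$ there is $R_0$ such that
\[ \int \rho(u/R)^2\, T_\omega(u)\, du \;\geq\; -\frac{C}{R} \qquad \text{for all } R \geq R_0 \:. \]
The constant $C$ does not depend on $\omega$.
\end{Thm}

The proof traces the exceptional modes back to a fixed neighborhood of the horizon. There they are so strongly blue-shifted that all Hadamard states look alike. This is the mechanism in the derivation of Hawking radiation by Fredenhagen and Haag~\cite{FH}.

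\begin{proof}
Let $\omega_R$ be the pull-back of $\omega$ by $\Phi_R$. By covariance, $T_{\omega_R}(u) = R^2\, T_\omega(Ru)$. We must therefore show that $\int \rho^2\, T_{\omega_R}\, du \geq -C$ for large $R$. To this end, we verify the hypothesis of Proposition~\ref{prpbound} for $\omega_R$, with $\lambda=1$ and with $K$ independent of $\omega$ and $R$. We may take $s=d$.

{\em Step 1: Choice of the neighborhoods.} Let $(U,V,X)$ be normal coordinates at $p_0$, adapted to $\ell$ and $\underline\ell$. Then $\Phi_R$ is given by $B_R(U,V,X) = (RU, V/R, X)$. By the Gauss lemma, $g(\dot\gamma, \cdot) = dV$ along $\gamma$. We denote by $\Xi^\pm_\vartheta$ the cones $\Gamma^\pm_\vartheta$ formed in these coordinates. We choose a box $\mathcal{Q} = \{ |U| \leq 2c_1,\; |V|, |X| \leq c_2 \}$ in the chart. For small $c_2$ and small $\vartheta \leq 1$, the following statements hold:
\begin{itemize}
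\item The geodesic $\gamma$, which is properly embedded, meets $\mathcal{Q}$ only in $\gamma([-2c_1,2c_1])$.
\item The set $\mathcal{Q} \times \Xi^\pm_\vartheta$ does not meet $\N^\mp$.
\item The set $\mathcal{Q} \cap \{U>0\}$ lies in $\M'$. Indeed, each of its points can be boosted to a point close to $\gamma(c_1)$.
\end{itemize}
Rescaling the argument of $\rho$ only rescales $R$, so we may assume that $\supp \rho \subset (-c_1,c_1)$.

Let $\beta$ be a test function supported in the interior of $\mathcal{Q}$ and equal to one near $\gamma([-c_1,c_1])$. We choose $\V^\pm$ over the interior of $\{\beta=1\}$, in case~(b) also over $\{U>0\}$, and so small that:
\begin{itemize}
\item[(1)] Over $\mathcal{Q}$, the set $\V^\pm$ and all null bicharacteristics through it lie in $\Xi^\pm_{\vartheta/2}$.
\item[(2)] Followed from $\V^\pm$ to the past, these bicharacteristics miss $\supp d\beta \cap \{U \geq 0\}$. Followed to the future, they miss $\supp d\beta \cap \{U \leq c_1\}$.
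\end{itemize}
Both conditions hold for the lifts of $\gamma$ itself. They extend to nearby bicharacteristics by continuity, because a null geodesic which has left a Cauchy slab containing $\mathcal{Q}$ never returns to it.

{\em Step 2: Transport.} Let $\chi(U)$ be smooth, equal to zero for $U \leq c_1/2$ and to one for $U \geq c_1$, and set $\chi_R(U) = \chi(RU)$ for $R \geq 1$. For $F \in H^{-N}_\pm$ we set $\psi^\adv = E^\adv(\kappa F)$. In case~(a) we set $\psi^\ret = E^\ret(\kappa F)$. In case~(b) we set $\psi^\ret=0$ and take $R$ so large that $\chi_R=1$ on $\supp \kappa$. With $G = \beta\, (\psi^\adv - \psi^\ret)$, the product rule gives
\[ \kappa F = P \big( \chi_R\, \beta \psi^\adv + (1-\chi_R)\, \beta \psi^\ret \big) + h + e \:, \]
where
\[ h = -[P,\chi_R]\, G\:, \qquad e = -\chi_R\, [P,\beta]\, \psi^\adv - (1-\chi_R)\, [P,\beta]\, \psi^\ret \:. \]
Both $h$ and $e$ are supported in $\M'$. By~(2), $[P,\beta]\, \psi^\adv$ is smooth near $\{U \geq 0\}$, and $[P,\beta]\, \psi^\ret$ is smooth near $\{U \leq c_1\}$. We apply the closed graph theorem to their restrictions to these sets. Since $\chi_R$ is bounded, we obtain uniformly in $R$
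\begin{equation} \label{ehor}
\|e\|_{L^2} \leq C\, \|F\|_{H^{-N}} \:.
\end{equation}

{\em Step 3: The boosted test function.} Let $\hat F$ be bounded with compact support, so that $G$, $h$ and $e$ are test functions. Since $\Phi_R$ commutes with $P$, the push-forward of $h$ is
\[ (\Phi_R)_* h = -[P,\chi] \big( \kappa'\; G \circ B_R^{-1} \big) \:. \]
Here $\kappa'$ is a fixed test function in $\mathcal{Q} \cap \{U>0\}$ which equals one near the supports of all these push-forwards. By the definition of $\omega_R$, we have $\|h\|_{\omega_R,\pm} = \|(\Phi_R)_* h\|_{\omega,\pm}$.

Let $b$ be a symbol of order zero which is supported in $\Xi^\pm_\vartheta \cap \{|\zeta| \geq 1\}$ and equals one on $\Xi^\pm_{2\vartheta/3} \cap \{|\zeta| \geq 2\}$. We write $G = G_1 + G_2$ with $\hat G_1 = b\, \hat G$. Correspondingly, $(\Phi_R)_* h = h_1 + h_2$.

Composition with $B_R^{-1}$ moves a frequency $\xi$ to $\zeta = (\xi_U/R, R\, \xi_V, \xi_X)$. If $\xi \in \Xi^\pm_\vartheta$, then $\zeta \in \Xi^\pm_\vartheta$ and $|\zeta| \geq R\, |\xi|/2$. Hence Lemma~\ref{lemmaH}(i), applied to $\omega$, yields
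\[ \|h_1\|_{\omega,\pm} \leq C_\omega\, \|G_1 \circ B_R^{-1}\|_{H^{-N}} \leq C_\omega\, R^{-N}\, \|F\|_{H^{-N}} \:. \]

By~(1) and the closed graph theorem, every Schwartz seminorm of $G_2$ is bounded by $C\, \|F\|_{H^{-N}}$. The function $\Psi = \kappa'\, G_2(U/R, RV, X)$ therefore satisfies
\[ \|\Psi\|_{L^2} \leq C R^{-1/2}\, \|F\|_{H^{-N}}\:, \qquad \|\Psi\|_{H^1} \leq C R^{1/2}\, \|F\|_{H^{-N}} \:. \]
By interpolation, $\|\Psi\|_{H^{1/2}} \leq C\, \|F\|_{H^{-N}}$. We now apply Lemma~\ref{lemmaH}(ii) to the reference state, and use that the kernel $w$ of $\omega - \omega_0$ is smooth on $\supp \kappa' \times \supp \kappa'$. For $h_2 = -[P,\chi]\, \Psi$ this gives
\begin{align*}
\|h_2\|^2_{\omega,\pm} &= \|h_2\|^2_{0,\pm} + w(h_2,h_2) \\
&\leq C\, \|\Psi\|^2_{H^{1/2}} + C_\omega\, \|\Psi\|^2_{L^2} \leq \big( C + C_\omega R^{-1} \big)\, \|F\|^2_{H^{-N}} \:.
\end{align*}
Altogether, if $R$ exceeds some $R_0$ depending on $\omega$, then
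\begin{equation} \label{hhor}
\|h\|_{\omega_R,\pm} \leq C\, \|F\|_{H^{-N}}
\end{equation}
with $C$ independent of $\omega$.

Finally, we take $F = F^\pm_\mu$. In view of~\eqref{fgood} and Lemma~\ref{lemmaH}(ii), the estimates~\eqref{ehor} and~\eqref{hhor} imply~\eqref{hyp} with $\lambda=1$.
\end{proof}

We translate this result to Killing time. For $\varkappa>0$, let $\mathcal{K}$ be the Killing field with flow $\tau \mapsto \Phi_{\exp(\varkappa \tau)}$. Then $\varkappa$ is the surface gravity, and $\mathcal{K} = \varkappa u\, \dot\gamma$ along $\gamma$.

\begin{Corollary} \label{corflux}
Let $\M'$ be as in~{\rm (b)}. For every real test function $\eta$ there is a constant $C$ such that all Hadamard states on $\M'$ satisfy
\[ \liminf_{\tau_0 \to \infty} \int \eta(\tau - \tau_0)^2\; \la T_{jk} \ra_\omega\, \mathcal{K}^j \mathcal{K}^k \big|_{\gamma(e^{\varkappa \tau})}\; d\tau \;\geq\; -C \:. \]
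\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thmhorizon} with $\rho(u) = \sqrt{\varkappa u}\; \eta(\varkappa^{-1} \log u)$ and $R = e^{\varkappa \tau_0}$.
\end{proof}

The integrand is the flux which drives the change of the horizon area in Raychaudhuri's equation. So however the state is prepared, its late-time flux of negative energy is limited on each generator. This is compatible with~\cite{FR}, because $R_0$ depends on the state.

In case~(a), the limit $R \to \infty$ in Theorem~\ref{thmhorizon} also gives the averaged null energy condition on $\gamma$, with no restriction on the Hadamard state. For comparison, Wald and Yurtsever~\cite{WY} treated a restricted class of Hadamard states in four-dimensional Minkowski space. On Killing horizons they needed an invariant Hadamard state, which does not exist in the Kerr geometry~\cite{KW}.

\section{Example: Squeezed States in Minkowski Space} \label{secex}
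We finally show that Theorem~\ref{thmmain} is optimal. The modes are of the type found in~\cite{FR}, and we put them into squeezed states as in~\cite{FF}. Let $g = 2\, du\, dv - dx^2$ and $\gamma(u) = (u,0,0)$. Let $\omega_0$ be the vacuum, and define $\E_s$ in inertial coordinates with $y^0 = (u+v)/\sqrt2$.

\begin{Prp} \label{prpsharp}
Let $\rho \neq 0$.
\begin{itemize}
\item[(i)] If $s > (d-1)/2$, there are Hadamard states $\omega_\lambda$, $\lambda \geq 1$, with
\[ |\E_s(\omega_\lambda)| \leq C \lambda^{2s-1} \qquad \text{and} \qquad \int \rho^2\, T_{\omega_\lambda}\, du \leq -C^{-1} \lambda^{\frac{d-2}{2}} \:. \]
\item[(ii)] If $0 < s \leq (d-1)/2$, there is a sequence of Hadamard states along which $\E_s$ is bounded and $\int \rho^2\, T_\omega\, du$ tends to $-\infty$.
\end{itemize}
\end{Prp}
\begin{proof}
We parametrize the upper mass shell $2 k_u k_v = |k_x|^2 + m^2$ by $k_u>0$ and $k_x$. Let $a \in C^\infty_0((0,\infty))$ and $b \in C^\infty_0(\{1<|k_x|<2\})$ be non-negative. Consider the solution
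\[ \varphi_\lambda(y) = \lambda^{-\frac{d-2}{4}} \int a(k_u)\, b\big(k_x/\sqrt\lambda \big)\, e^{-iky}\; \frac{dk_u\, dk_x}{(2\pi)^{d-1}\, 2 k_u} \:. \]
Its one-particle norm does not depend on $\lambda$, and we normalize it to one. On the geodesic,
\[ \partial_u \varphi_\lambda(\gamma(u)) = -i c\, \lambda^{\frac{d-2}{4}}\, \hat a(u) \qquad \text{with } c>0 \:. \]
If $a$ is supported close enough to zero, then $\re (\hat a^2) > 0$ on $\supp \rho$. Hence $\int \rho^2\, \hat a^2\, du \neq 0$.

Squeezing the vacuum in this mode, with parameter $\varepsilon>0$ and a phase $z$, gives a Hadamard state with
\[ w(y,y') = 2 \sinh^2\! \varepsilon\; \re \big( \overline{\varphi_\lambda(y)}\, \varphi_\lambda(y') \big)
+ \sinh(2\varepsilon)\, \re \big( z\, \varphi_\lambda(y)\, \varphi_\lambda(y') \big) \:. \]
We choose $z$ so that $z \int \rho^2\, \hat a^2\, du > 0$. There is $\varepsilon_0 > 0$ such that, for $\varepsilon \leq \varepsilon_0$, the second term dominates in the averaged null energy:
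\begin{equation} \label{neg}
\int \rho^2\, T_\omega\, du \leq -C^{-1}\, \varepsilon\, \lambda^{\frac{d-2}{2}} \:.
\end{equation}

All momenta in $\varphi_\lambda$ have energy $k_0$ comparable to $\lambda$. Thus on each time slice, the derivatives of order $j$ have $L^2$-norm at most $C \lambda^{j-1/2}$. By interpolation, $\|\sigma \varphi_\lambda\|^2_{H^s} \leq C \lambda^{2s-1}$, which bounds the contribution of the first term of $w$ to $\E_s$. The second term contributes an integral of $\la \zeta \ra^{2s}\, \widehat{\sigma \varphi_\lambda}(\zeta)\, \widehat{\sigma \varphi_\lambda}(-\zeta)$. For $\zeta_0 \geq 0$, the function $\widehat{\sigma \varphi_\lambda}(\zeta)$ decays faster than any power of $\lambda + |\zeta|$. Therefore
\begin{equation} \label{Eex}
|\E_s(\omega)| \leq C\, \varepsilon^2\, \lambda^{2s-1} + C\, \varepsilon\, \lambda^{-1} \:.
\end{equation}
Part~(i) follows by taking $\varepsilon = \varepsilon_0$.

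For part~(ii), note that the modes with $\lambda_j = 16^j$ are orthogonal. We squeeze the first $J$ of them with $\varepsilon_j = \varepsilon_0\, j^{-1} \lambda_j^{-(d-2)/2}$. The corresponding kernels $w$ add up. The sum of the bounds~\eqref{Eex} stays bounded as $J \to \infty$, because $2s-1 \leq d-2$. The sum of the bounds~\eqref{neg} is a negative multiple of the harmonic series.
\end{proof}

In particular, the first-order energy $\E_1$ does not control the null average from below in any dimension $d \geq 3$. In four dimensions, $s=2$ is the lowest integer order which does.

\section{Outlook} \label{secoutlook}
Our constants are not explicit. Accordingly, Corollary~\ref{corsnec} establishes~\eqref{snec} for a fixed weight and a large cutoff, measured in a fixed frame. It makes no claim about weights which vary on the scale of the cutoff. Nor does it address the gravitational form of the SNEC, which involves the back reaction on the metric. It would be interesting to compute the best constant in Theorem~\ref{thmmain} for large $\E_s$. The scaling in Lemma~\ref{lemmacount} suggests that it is determined by the Penrose limit along $\gamma$, which leads back to a field in a plane wave.

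The proofs use the positivity of the two-point functions, their wave front sets and the propagation of singularities. We therefore expect analogous results for Dirac and Maxwell fields. Finally, one would like to know the best constant in Corollary~\ref{corflux} and to compare it with the flux of the Unruh state.

\end{document}
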